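# Short proofs of Lucier's theorems on repeated combinatorial auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lucier's *Beyond Equilibria* states that every monotone, loser-independent $c$-approximation algorithm can be implemented as a mechanism with price of total anarchy $c+1$. We prove this in a few lines, with $c$ in place of $c+1$ and without either hypothesis on the algorithm. The proof uses a different black-box mechanism. Some change is necessary: we show that under the printed hypotheses the theorem is false for the original mechanism.

We also give a short proof of the paper's second result, an $O(\sqrt m)$ guarantee for best-response dynamics. That result is also false for the printed mechanism. Changing one coefficient from 1 to 2 repairs it.

## 1. Setting

There are $n$ bidders, a set $M$ of $m$ items, and a family of feasible allocations $X=(X_1,\dots,X_n)$ with $X_i\subseteq M$. A *valuation* is a monotone function on subsets of $M$ that vanishes on $\emptyset$. For a profile $d$ of valuations, write
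$$d(X)=\sum_j d_j(X_j),\qquad d_{-i}(X)=\sum_{j\ne i}d_j(X_j).$$
The true profile is $t$, the *welfare* of $X$ is $t(X)$, and $\mathrm{OPT}=\max_X t(X)$. An algorithm $\mathcal A$ is a *$c$-approximation* if $d(\mathcal A(d))\ge \max_X d(X)/c$ for every $d$.

A mechanism maps the bidders' messages to an allocation and payments. Utility is value minus payment. The same mechanism is run for $T$ rounds, with $t$ fixed. A bidder's *regret* against a fixed message is the average utility he would have gained by sending it in every round, with the others' messages unchanged.

We use the behavioural assumption of [1] in the following form.

> **(U)** A bidder states his true values whenever doing so, with the rest of his message unchanged, is at least as good against all messages of the others.

A message that violates (U) is either weakly dominated by its truthful version or payoff-equivalent to it. Lucier excludes the first kind and identifies the second kind with the truth [1, Lemma 3.1 and its footnote].

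A mechanism has *price of total anarchy* at most $\rho$ if its average welfare is at least $\mathrm{OPT}/\rho-o(1)$ whenever all bidders obey (U) and have regret at most $o(1)$ against every fixed message.

## 2. Known results and what is new

The main theorem of [1] is the following.

> **[1, Theorem 3.4].** Any monotone loser-independent $c$-approximate algorithm can be implemented as a mechanism with $c+1$ price of total anarchy.

Lucier's mechanism $\mathcal M_{\mathcal A}$ reduces each declaration to a bid on one set and runs $\mathcal A$. It charges each winner his *critical price*, the infimum of the bids with which he would win that set.

The simplest correct argument I know is that of Lucier and Borodin [2], which assumes a stronger property, *strong* loser-independence. It has three steps after the dominance argument:

1. Bound each bidder's utility using the critical price of his optimal set.
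2. Bound the sum of these prices by $c$ times the declared welfare. This is done by inserting bids just below all the prices, showing that the output does not change, and taking a limit.
3. Sum over the bidders.

The smoothness and revenue-covering treatments of greedy auctions [3, 4] rest on the same inequality as step 2.

Lucier's second result [1, Theorems 4.7 and 4.8] concerns best-response dynamics. I know of no other proof of it. The later bounds of Dütting and Kesselheim [5] are for subadditive valuations.

**What is new.**

- **Theorem 1** proves the statement of Theorem 3.4 for every $c$-approximation, with ratio $c$. One regret inequality for one bidder replaces all three steps above. **Theorem 2** is a variant with nonnegative payments.
- **Proposition 3** shows that $\mathcal M_{\mathcal A}$ does not satisfy Theorem 3.4 under the printed hypotheses.
- **Theorem 4** proves the best-response guarantees for minimally repaired mechanisms, with a smaller failure probability. **Proposition 5** shows that the printed mechanisms fail.

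**Scope.** The mechanisms of Theorems 1 and 2 are not direct-revelation mechanisms, since a message contains more than the sender's valuation. I do not claim a simpler proof of the result of [2] on critical-price auctions with strongly loser-independent algorithms.

**Borrowed ideas.** The payments in Section 3 are those of Clarke and Groves [6]. Letting bidders supply inputs to the algorithm comes from the second-chance mechanism of Nisan and Ronen [7]. Their candidate allocations depend on the reported valuations. Ours do not, and this makes truthful reporting exactly optimal. Asking agents about one another's types is classical in implementation theory [8]. The factor 2 in Section 5 comes from streaming matching [9].

## 3. The main theorem

**The forecast mechanism.** Bidder $i$ sends a valuation $d_i$, his *report*, and a valuation profile $e^i$, his *forecast*.

1. Compute the candidates $X^k=\mathcal A(e^k)$ for $k=1,\dots,n$.
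2. Output a candidate $X$ that maximizes $d(X)$, breaking ties by index.
3. Charge bidder $i$ the amount $h_i-d_{-i}(X)$, where $h_i=\max_{k\ne i}d_{-i}(X^k)$. If $n=1$, put $h_1=0$.

This mechanism is deterministic and keeps no state between rounds. It makes $n$ black-box calls to $\mathcal A$ and $n^2$ value queries. Note that $h_i$ does not depend on bidder $i$'s message.

**Theorem 1.** *Let $\mathcal A$ be any $c$-approximation. Suppose that the bidders obey (U) and that some bidder $i$ has regret at most $r$ against the message $(t_i,t)$. Then the average welfare is at least $\mathrm{OPT}/c-r$. In particular, the price of total anarchy is at most $c$.*

**Proof.** The utility of any bidder $j$ is
$$t_j(X_j)+d_{-j}(X)-h_j.$$
His report affects neither the candidates nor $h_j$, and reporting $t_j$ makes the mechanism maximize this expression over the candidates. So (U) gives $d=t$ in every round.

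Bidder $i$'s utility is therefore $t(X)-h_i$. The message $(t_i,t)$ would make $\mathcal A(t)$ a candidate, and so would earn him at least
$$t(\mathcal A(t))-h_i\ge \mathrm{OPT}/c-h_i.$$
Subtracting and averaging over the rounds shows that $r$ is at least $\mathrm{OPT}/c$ minus the average welfare. ∎

This completes the proof of the main theorem. The mechanism has three further properties.

**The bidders need not solve a hard problem.** Finding the best possible forecast may be hard, but Theorem 1 needs low regret against only one message. If the reports are published after each round, a bidder who copies the previous reports as his forecast sends exactly that message from round 2 on. He needs no prior knowledge of the others and no best-response oracle.

**Byzantine bidders are tolerated**, as in [1, Proposition 3.5]. Suppose the bidders in a nonempty set $N$ obey (U) and have regret at most $r$, while the others send arbitrary messages with $d_j\le t_j$. Let $\mathrm{OPT}_N$ be the optimal welfare of $N$. A bidder $i\in N$ earns $d(X)-h_i\le t(X)-h_i$. Forecasting $t$ on $N$ and zero elsewhere would earn him at least $\mathrm{OPT}_N/c-h_i$. Hence the average welfare is at least $\mathrm{OPT}_N/c-r$.

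**Truthful bidders never have negative utility**, because $d(X)\ge d(X^k)\ge d_{-i}(X^k)$ for every $k$. However, the bidder whose candidate is chosen may receive money. The following variant avoids this.

**The proposal mechanism.** Bidder $i$ sends a report $d_i$ and names a feasible candidate $X^i$ directly. Steps 2 and 3 are as before, except that the maximum defining $h_i$ now includes $k=i$. Bidder $i$'s payment then lies between $0$ and $d_i(X_i)$.

**Theorem 2.** *Let $Y$ be feasible. Suppose each bidder $i$ obeys (U) and has regret at most $r$ against $(t_i,Y)$. Then the average welfare is at least $(t(Y)-nr)/2$. In particular, the price of total anarchy is at most $2\le c+1$.*

**Proof.** As before, $d=t$. Consider a round with welfare $W$. Payments are nonnegative, so the utilities sum to at most $W$. By proposing $Y$, bidder $i$ would obtain a nonnegative utility that is at least
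$$t(Y)-\max\{t_{-i}(Y),W\}=\min\{t_i(Y_i),\ t(Y)-W\}.$$
Either one of these minima equals $t(Y)-W$, or they sum to $t(Y)$. In both cases the deviation utilities sum to at least $t(Y)-W$. So $nr$ is at least the average of $t(Y)-2W$. ∎

The ratio 2 uses regret against an optimal proposal, which may be hard to find. The efficiently computable proposal $\mathcal A(t)$ gives ratio $2c$.

## 4. Why the mechanism had to change

In [1], an algorithm is *monotone* if a bidder who wins a set $S$ at declared value $x$ could also win any subset of $S$ at any value at least $x$.

It is *loser-independent* if $\mathcal A(v_i,v_{-i})$ depends on $v_{-i}$ only through the allocation $\mathcal A(0,v_{-i})$ and the values that the others declare for their sets in that allocation. (The formula in [1] omits a prime. We follow the sentence that explains it.)

**Proposition 3.** *For every $\delta>0$ there is a monotone, loser-independent $(1+\delta)$-approximation $\mathcal A$ for which the price of total anarchy of $\mathcal M_{\mathcal A}$ is unbounded as $n\to\infty$.*

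**Proof.** Let $M=\{a,b\}$ and let every allocation be feasible, so that supply is unlimited. Given $v$, let $S_i$ be the first maximizer of $v_i$ in the order $\emptyset,\{b\},\{a\},\{a,b\}$, and put $x_i=v_i(S_i)$. The algorithm gives each bidder $i$ the set $S_i$, with one exception. Bidder $i$ gets nothing if
$$a\in S_i,\qquad S_j=\{b\}\text{ for all }j\ne i,\qquad x_i<\delta\sum_{j\ne i}x_j.$$

- *Approximation.* At most one bidder is excepted, and his value is at most $\delta$ times the remaining welfare.
- *Monotonicity.* Shrinking a winner's set or raising his value cannot make him the exception.
- *Loser-independence.* If $i$ declares zero, nobody is excepted. The allocation and its declared values then reveal every pair $(S_j,x_j)$ with $j\ne i$. These pairs and $v_i$ determine $\mathcal A(v)$.

Take $n$ so large that $K=\delta(n-1)>1$. Let every bidder value $\{b\}$ at 1 and each set containing $a$ at $K$. Suppose that everyone bids 1 on $\{b\}$ in every round.

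Each bidder wins, pays 0 and has utility 1. Any set containing $a$ would cost him $K$, so he has no regret. His bid states his true value for its set. It is also undominated, since only positive bids on $\{b\}$ do as well here, and all of those always give utility 1. The welfare is $n$, whereas $\mathrm{OPT}=nK$. ∎

The step that fails is in [1, Lemma 3.3], where bids just below the critical prices are inserted for all bidders at once. In this example each such bid loses alone, but together they all win.

## 5. Best-response dynamics

In this section allocations consist of disjoint sets and $m\ge2$. As in [1], each declaration is reduced to one bid $(S_i,b_i)$, and all bids start empty, with value 0. In each round a uniformly random bidder is activated. He keeps his bid if it is a best response, and otherwise switches to a best response.

### The mechanism

Call a nonempty set *small* if it has at most $\sqrt m$ items. Only bids on small sets or on $M$ are considered. Two bids *conflict* if both are on $M$, or if they are on intersecting small sets. Let $\ell_i(S)$ be the total value of the others' bids that conflict with a bid on $S$. Bid $i$ *qualifies* if
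$$b_i>2\,\ell_i(S_i).\tag{1}$$

Qualified bids do not conflict with each other. Let $V$ be the total value of the qualified small bids. Let $G$ be the value of the qualified bid on $M$, or 0 if there is none.

Fix $\gamma\in(0,1)$, which may be arbitrarily small. With probability $\gamma$, the bids on $M$ are ignored. If they are not ignored and $G>V$, the qualified bid on $M$ wins. Otherwise the qualified small bids win. Winners pay their critical prices given the coin. Utilities and the welfare $W$ of a round are expectations over this coin.

**Lucier's $\mathcal M_{CA}$ is this mechanism with 1 in place of 2 in (1).** His description includes a greedy pass, which is redundant because greedy accepts every qualified bid. His $\mathcal M_{sCA}$, for allocations of sets of size at most $s$, is the version in which those sets are the small ones and there is no separate auction for $M$.

**Theorem 4.** *Let $0<\varepsilon\le1$ and assume (U). With probability at least $1-e^{-\varepsilon^2T/(4n)}$, the average welfare over $T$ rounds is at least*
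$$\Big(1-\varepsilon-\frac nT\Big)\frac{(1-\gamma)^2\,\mathrm{OPT}}{16\sqrt m+4}.$$
*For sets of size at most $s$, again using rule (1), the bound is $(1-\varepsilon-n/T)\,\mathrm{OPT}/(4s+2)$.*

For $T>n/\varepsilon$ and $\gamma\le1/2$, these imply the bounds $(1/O(\sqrt m)-\varepsilon)\mathrm{OPT}$ and $(1/(8s+8)-\varepsilon)\mathrm{OPT}$ stated in [1]. The failure probabilities stated there are larger: $2ne^{-\varepsilon^2T/(32n)}$ and $ne^{-\varepsilon^2T/(32n)}$.

**Proof.** Write $B=\sum_i b_i$ for the total of all current bids.

**Step 0: prices.** Fix bidder $i$, and let $V_0,G_0$ be the values of $V,G$ without him. When bids on $M$ are not ignored, $M$ costs him $\max\{2\ell_i(M),V_0\}\le2B$.

A qualifying bid of value $x$ on a small set $S$ disqualifies the bids it conflicts with and affects no others. It therefore makes $V=V_0+x-q(S)$, where $0\le q(S)\le\ell_i(S)$. So the price $p(S)$ is $2\ell_i(S)$ if bids on $M$ are ignored, and $\max\{2\ell_i(S),\,G_0-V_0+q(S)\}$ otherwise. Put $f=0$ in the first case and $f=(G_0-V_0)^+$ in the second. Then
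$$f\le p(S)\le f+2\ell_i(S)\quad\text{for every small }S.\tag{2}$$
A bid wins above its price and loses below it, so (U) gives $b_i=t_i(S_i)$.

**Step 1: $W\ge(1-\gamma)B/4$.** Utilities are nonnegative, and a bidder moves only when he gains. Hence every current nonempty bid qualified when it was placed, and all older current bids were present at that time. This has two consequences:

- The older bids that conflict with bid $i$ have total value less than $b_i/2$.
- A bid that no longer qualifies conflicts with a younger bid.

So the unqualified bids total at most $B/2$, and $V+G\ge B/2$. Finally, $W\ge(1-\gamma)\max\{V,G\}$.

**Step 2: best responses are large when $B$ is small.** Let $(A_1,\dots,A_n)$ be an optimal allocation and put $a_i=(1-\gamma)t_i(A_i)$. Define
$$\theta_i=\begin{cases}0&\text{if }A_i=\emptyset,\\ 2\ell_i(A_i)&\text{if }A_i\text{ is small},\\ 2B&\text{if }|A_i|>\sqrt m.\end{cases}$$
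Let $b_i'$ be the value of bidder $i$'s bid if he is activated now. We claim that
$$b_i'\ge a_i-\theta_i\qquad\text{and}\qquad\sum_i\theta_i\le4\sqrt m\,B.\tag{3}$$
The second inequality holds because each small bid meets at most $\sqrt m$ of the disjoint sets $A_i$, and at most $\sqrt m$ of these sets have more than $\sqrt m$ items.

The first inequality is trivial if $A_i=\emptyset$. If $|A_i|>\sqrt m$, bidding on $M$ earns at least $a_i-2B$, and a bid's value is at least its utility.

Suppose that $A_i$ is small. If the best response is on $M$, then $b_i'=t_i(M)\ge a_i$. Otherwise, comparing it with a bid on $A_i$ and using (2) gives
$$\mathbb E\,(b_i'-f)^+\ \ge\ \mathbb E\,(t_i(A_i)-\theta_i-f)^+.$$
Since $f=0$ with positive probability, $x\mapsto\mathbb E(x-f)^+$ is strictly increasing for $x\ge0$. Hence $b_i'\ge t_i(A_i)-\theta_i$, which proves (3).

**Step 3: $B$ is large on average.** We use the standard exponential-moment method. Assume $\mathrm{OPT}>0$ and scale the values so that $\sum_i a_i=1$. Put
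$$\Phi=\sum_i\min\{b_i,a_i\}\in[0,1],\qquad \kappa=4\sqrt m+1,\qquad\lambda=\varepsilon/2.$$
Activating bidder $i$ changes $\Phi$ by an amount $\Delta$ with $\Delta\ge a_i-\theta_i-b_i$ and $|\Delta|\le a_i$. Conditionally on the past, (3) gives
$$\mathbb E\Delta\ge\frac{1-\kappa B}{n},\qquad \mathbb E\Delta^2\le\frac1n.$$
Since $e^{-z}\le1-z+z^2$ for $|z|\le1$, it follows that
$$\mathbb E\,e^{-\lambda\Delta}\le\exp\Big(-\frac\lambda n(1-\lambda-\kappa B)\Big).$$

Let $B^\tau$ and $\Phi^\tau$ be the values after round $\tau$, so that $B^0=\Phi^0=0$. Iterating the last inequality gives $\mathbb E\,e^{\lambda Z}\le1$ for
$$Z=\frac1n\sum_{\tau=0}^{T-1}(1-\lambda-\kappa B^\tau)-\Phi^T.$$
By Markov's inequality, $Z<\lambda T/n$ with probability at least $1-e^{-\lambda^2T/n}$. As $\Phi^T\le1$ and $B^0=0$, this event implies
$$\frac1T\sum_{\tau=1}^TB^\tau\ge\frac{1-\varepsilon-n/T}{\kappa}.$$
Step 1 now gives the first bound.

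For sets of size at most $s$, the same proof applies with $f=0$, $W=V\ge B/2$, $a_i=t_i(A_i)$ and $\kappa=2s+1$. ∎

### The coefficient 1 does not suffice

**Proposition 5.** *Theorems 4.7 and 4.8 of [1] are false for the printed mechanisms.*

**Proof.** Use coefficient 1 in (1), with either $\mathcal M_{CA}$ or $\mathcal M_{sCA}$ for $s=2$. Take $n\ge3$ and items $0,\dots,n$. Bidder $i$ has value $v_i=n+i$ for every set containing $P_i=\{i-1,i\}$, and value 0 otherwise. Put $v_0=0$. Serving the odd-numbered bidders shows that $\mathrm{OPT}\ge n^2/2$.

Let $\sigma_k$ be the state in which each bidder $i\le k$ bids $(P_i,v_i)$ and all other bids are empty. For $k\ge1$, only bid $k$ qualifies in $\sigma_k$, so the welfare is at most $2n$.

In $\sigma_{k-1}$, every set of positive value to bidder $k$, including $M$, costs at least $v_{k-1}$. The set $P_k$ costs exactly that. So $(P_k,v_k)$ is a best response with positive utility, and we let him choose it. With probability $n^{-n}$, the first $n$ activations are $1,\dots,n$, and the dynamics reaches $\sigma_n$.

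Nobody moves from $\sigma_n$. Bidder $n$ is already best-responding. For $i<n$, every small set of positive value costs at least $v_{i+1}>v_i$, and $M$ costs at least $v_n>v_i$.

Thus, for every $T\ge n$, the average welfare is at most $4\,\mathrm{OPT}/n$ with probability at least $n^{-n}$. For large $n$ and small $\varepsilon$, this welfare is below both claimed guarantees. Yet the claimed failure probabilities tend to 0 as $T\to\infty$. ∎

The step that fails is in the proof of [1, Lemma 4.6], which asserts that every bid meets a winning bid. Rule (1) makes values decay geometrically along a chain of displaced bids, so Step 1 does not need that assertion.
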